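\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{assumption}{Assumption A}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\def\<{\langle}
\def\>{\rangle}
\def\Re{\mathop{\mathrm{Re}}\nolimits}

\title[Rough anisotropic Coulomb potentials]{Strichartz estimates for half-wave and Dirac operators with rough anisotropic Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
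Let $n\ge2$ and $H=H_0+\Phi(x/|x|)|x|^{-1}$, where $H_0$ is $\sqrt{-\Delta}$ or the massless Dirac operator and $\Phi$ is a bounded measurable function on the sphere, with Hermitian matrix values in the Dirac case. For every subcritical $\Phi$ we prove that $e^{-itH}$ satisfies the non-endpoint {\it Strichartz estimates} of the free wave equation, globally in time and without loss. Neither symmetry nor continuity of $\Phi$ is assumed. We also show that order one is the exact threshold: for each $\sigma<1/2$, Strichartz estimates for $(-\Delta)^\sigma+\Phi(x/|x|)|x|^{-2\sigma}$ fail for some arbitrarily small, non-negative, H\"older continuous $\Phi$. Together with a theorem of Mizutani and Yao, this shows that Strichartz estimates hold for the whole class of anisotropic Hardy operators if and only if $\sigma\ge1/2$. The proof uses no partial waves and no parametrix. It shows, by virial identities and a flux estimate along light rays, that the Strichartz norms on distant dyadic shells are almost orthogonal.
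\end{abstract}

\maketitle

\section{Introduction}
\subsection{Background and problems}
This paper is about the scale invariant operators
\begin{equation}\label{Hsigma}
H_{\Phi,\sigma}=(-\Delta)^\sigma+\Phi(x/|x|)|x|^{-2\sigma},\quad \Phi\in L^\infty(\Sp),\quad \inf\Phi>-C_{\sigma,n},
\end{equation}
on $\R^n$, $n\ge2$, and about their Dirac analogues. Here $0<\sigma<n/2$ and $C_{\sigma,n}$ is the largest constant such that $C_{\sigma,n}|x|^{-2\sigma}\le(-\Delta)^\sigma$. For $\sigma=1$, Strichartz estimates go back to Burq, Planchon, Stalker and Tahvildar-Zadeh \cite{BPST}. Mizutani and Yao \cite[Theorems 1.8 and 1.9]{MY} proved that, for every $\sigma>1/2$ and every $\Phi$ as in \eqref{Hsigma},
\begin{equation}\label{MYest}
\big\||D|^{2(\sigma-1)/p}e^{-itH_{\Phi,\sigma}}f\big\|_{L^p_tL^q_x}\lesssim\|f\|_{L^2},\quad \frac1p=\frac n2\Big(\frac12-\frac1q\Big),\quad 2<p<\infty .
\end{equation}
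Their proof writes the potential as a product of two Kato smooth factors, which requires it to be of short range. They asked what happens for $\sigma\le1/2$, and singled out the relativistic Coulomb operators $|D|+a|x|^{-1}$ and $-i\alpha\cdot\nabla+a|x|^{-1}$ \cite[Remarks 1.14 and 1.16]{MY}.

These two rotation invariant models have very recently been settled in three dimensions. Xiong, Yao and Zhang \cite{XYZ} treated the first by an explicit intertwiner in each angular channel. Cacciafesta, Danesi, Xiong and Zhang \cite{CDXZ} treated the second by logarithmic gauges and localization in angular momentum, after estimates with angular averaging had been obtained in \cite{CSZ,Dan}. The Dirac operator with an Aharonov--Bohm field is studied in \cite{CDYZ}. All these works separate variables. The known results for Dirac operators without symmetry, such as \cite{DF,BDF,EGG}, need more than critical decay. For homogeneous magnetic potentials decaying more slowly than $|x|^{-1}$, Strichartz estimates can fail \cite{AFG}.

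We treat the critical decay $|x|^{-1}$ with arbitrary bounded angular dependence. On every dyadic shell $|x|\sim R$, such a potential changes a wave by an amount comparable to the wave itself. If $\Phi$ is smooth, this change is asymptotically a logarithmic phase. If $\Phi$ is only bounded, the potential diffracts the wave on every shell, and one has to exclude that it refocuses the same wave arbitrarily many times.

\subsection{Notations}
\begin{itemize}
\item $r=|x|$, $\hat x=x/|x|$, $D=-i\nabla$, $\hat D=D/|D|$ and $\<x\>=(1+|x|^2)^{1/2}$.
\item $\|\cdot\|$ is the $L^2$ norm or the operator norm on $L^2$, and $\HH^a$ is the $L^2$-based Sobolev space. The pairing $\<f,g\>$ is linear in $f$.
\item $U(t)=e^{-itH}$. We say that $f$ has {\it spectrum in} $J$ if $f=\one_J(H)f$.
\item $N$ denotes an arbitrarily large integer, on which constants may depend.
\item A pair $(p,q)$ is {\it wave admissible} if $2<p,q<\infty$ and $\frac1p\le\frac{n-1}2(\frac12-\frac1q)$, and {\it sharp} if equality holds. We put $s(p,q)=n(\frac12-\frac1q)-\frac1p$.
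\end{itemize}

\subsection{Main results}
Let $V(x)=\Phi(\hat x)|x|^{-1}$ with $\Phi$ bounded and measurable. By Hardy's inequality, $V$ maps $\dot\HH^{1/2}$ to $\dot\HH^{-1/2}$. We consider the symmetric operator
\begin{equation}\label{H}
H=H_0+V,\qquad D(H)=\{u\in\HH^{1/2}:\ H_0u+Vu\in L^2\}.
\end{equation}

\begin{assumption}
One of the following holds.
\begin{itemize}
\item[(S)] $H_0=|D|$, $\Phi$ is real, and $\<(H_0+V)u,u\>\gtrsim\||D|^{1/2}u\|^2$ on $\HH^{1/2}$.
\item[(D)] $H_0=\alpha\cdot D$, where the $\alpha_j$ are Hermitian matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{jk}$. The values of $\Phi$ are Hermitian matrices, and $H$ is self-adjoint.
\end{itemize}
\end{assumption}

\begin{example}
Condition (S) holds for every operator $H_{\Phi,1/2}$ in \eqref{Hsigma}, and $H$ is then the usual form sum. For $n=3$, condition (D) holds whenever $\|\Phi\|_{L^\infty}<1$. Indeed, $H_0+V$ then has a self-adjoint realization with domain in $\HH^{1/2}$ \cite{Kat,ADV}, and \eqref{H} is a symmetric extension of it. This covers all electromagnetic operators
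$$\alpha\cdot\big(D-\mathbf a(\hat x)|x|^{-1}\big)+a_0(\hat x)|x|^{-1},\qquad \||\mathbf a|+|a_0|\|_{L^\infty}<1,$$
and in particular the full subcritical range of the Dirac--Coulomb operator.
\end{example}

\begin{theorem}[The first-order case]\label{main}
Let $n\ge2$ and let $H$ satisfy Assumption A. Let $(p,q)$ and $(\tilde p,\tilde q)$ be wave admissible. Then the solution of $(i\partial_t-H)u=F$, $u(0)=f$, satisfies
\begin{equation}\label{main1}
\big\||D|^{-s(p,q)}u\big\|_{L^p_tL^q_x}\lesssim\|f\|+\big\||D|^{s(\tilde p,\tilde q)}F\big\|_{L^{\tilde p'}_tL^{\tilde q'}_x}.
\end{equation}
Moreover, if $D(H)\subset\HH^\beta$ with $1/2\le\beta\le1$, and $0\le\gamma<\beta-1/p$, then
\begin{equation}\label{main2}
\big\||D|^{\gamma-s(p,q)}e^{-itH}f\big\|_{L^p_tL^q_x}\lesssim\big\||H|^\gamma f\big\|.
\end{equation}
\end{theorem}

The analogous statement is false at every lower order.

\begin{theorem}[Failure below order one]\label{fail}
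Let $n\ge2$, $0<\sigma<1/2$, $0<\delta<2-4\sigma$, $\varepsilon>0$ and $\Phi(\omega)=\varepsilon|\omega-e_1|^\delta$. Then \eqref{MYest} fails for every $2<p<\infty$.
\end{theorem}

Combining these two theorems with \cite{MY}, we obtain the following.

\begin{corollary}
Let $n\ge2$ and $0<\sigma<n/2$. The free non-endpoint Strichartz estimates, that is, \eqref{MYest} if $\sigma\neq1/2$ and \eqref{main1} if $\sigma=1/2$, hold for all operators \eqref{Hsigma} if and only if $\sigma\ge1/2$.
\end{corollary}

\subsection{Further comments}
\begin{remark}[{\it The range of exponents}]
Apart from boundary cases, the range in \eqref{main1} is that of the free equation, so it is optimal. In \eqref{main2} one may take $\gamma=s(p,q)$ when $n(1/2-1/q)<\beta$. For example, if $n=3$ and $\|\Phi\|_{L^\infty}<1/2$, then $D(H)=\HH^1$ and $\|e^{-itH}f\|_{L^4(\R^{1+3})}\lesssim\|f\|_{\dot\HH^{1/2}}$. For $\gamma=s(p,q)$, the singularity of solutions at the origin forces an upper bound on $q$ in general. For constant $\Phi$ and $n=3$ the sharp bound is found in \cite{XYZ,CDXZ}, and we do not try to recover it.
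\end{remark}

\begin{remark}[{\it Some open problems}]
We do not treat the endpoint $p=2$, which exists for $n\ge4$, and we use the exact homogeneity of $V$. We also leave open whether $\Phi\in C^{2-4\sigma}$ is sufficient for \eqref{MYest} when $\sigma<1/2$.
\end{remark}

\subsection{Outline of the paper}
By scaling we work at unit energy. Let $T_Rf$ be the part of the solution on the shell $|x|\sim R$. As is well known (see e.g. \cite{MT}), a local energy estimate bounds each $T_R:L^2\to L^p_tL^q_x$ uniformly. The difficulty is to sum over $R$, and we do so by proving
\begin{equation}\label{ao}
\|T_RT_{R'}^*\|\lesssim(\log (R/R'))^{-N},\qquad R\ge2R'.
\end{equation}

{\it Section \ref{s2}} contains the local energy estimate and two virial identities. They use no derivative of $\Phi$, because $V$ is homogeneous and commutes with $|x|^2$.

{\it Section \ref{s3}} shows that $V$ cannot guide a beam along a ray. By the uncertainty principle, a guided beam would fall behind the light cone at the rate $1/t$, and scale invariance forbids such a delay. The weighted energy used there is related to Alinhac's ghost weight \cite{Ali}.

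{\it Section \ref{s4}} shows that wave packets focusing on distant shells are almost uncorrelated. The virial identities exclude every configuration except a guided beam.

{\it Section \ref{s5}} deduces \eqref{ao} and Theorem \ref{main} by means of a refined Strichartz inequality, which is proved in {\it Appendix \ref{app}}. {\it Section \ref{s6}} proves Theorem \ref{fail}.

\section{Local energy and virial estimates}\label{s2}
Throughout Sections \ref{s2}--\ref{s5}, $H$ satisfies Assumption A and $D(H)\subset\HH^\beta$ with $\beta\in[1/2,1]$. The closed graph theorem gives
\begin{equation}\label{graph}
\|u\|_{\HH^\beta}\lesssim\|Hu\|+\|u\|.
\end{equation}
For Lipschitz functions $b$ we have $\|[H_0,b]\|\lesssim\|\nabla b\|_{L^\infty}$; in case (S) this is Calder\'on's theorem \cite{Cal}. Thus bounded Lipschitz functions preserve $D(H)$. Put $\omega_R=\<x/R\>^{-1}$ for $R\ge1$. The identity $[H_0,b]\omega_R^{-1}=[H_0,b\omega_R^{-1}]-b[H_0,\omega_R^{-1}]$ shows that
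\begin{equation}\label{comm}
\|[H_0,b]u\|\lesssim R^{-1}\|\omega_Ru\|\quad\text{if}\quad |b|+R|\nabla(b/\omega_R)|\lesssim1.
\end{equation}
Next, $i[H,x_j]=\mathsf v_j$, where $\mathsf v=\hat D$ in case (S) and $\mathsf v=\alpha$ in case (D). Hence $\|[x_j,U(t)]\|\le|t|$, and $[x_j,\eta(H)]$ is bounded for every $\eta$ in
$$\CC:=C_0^\infty((1/4,4)).$$

Let $A=\frac12(x\cdot D+D\cdot x)$ be the generator of dilations. Homogeneity means that $e^{-i\tau A}He^{i\tau A}=e^\tau H$. Applying \eqref{graph} to the dilates of a null vector, we see that $\ker H=\{0\}$. On the positive spectral subspace, $\log H$ and $A$ satisfy the Weyl relations. By the Stone--von Neumann theorem we may identify this subspace with $L^2(\R_+,d\lambda/\lambda;\mathcal K)$, for some Hilbert space $\mathcal K$, in such a way that
\begin{equation}\label{svn}
H=\lambda,\qquad A=i\lambda\partial_\lambda.
\end{equation}
In particular $AU(t)=U(t)(A+tH)$, and $[A,\eta(H)]$ is bounded for $\eta\in\CC$.

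\begin{lemma}\label{led}
If $f$ has spectrum in $[1/2,2]$ and $R\ge1$, then
$$\|\omega_RU(t)f\|_{L^2_t\HH^\beta}\lesssim R^{1/2}\|f\|.$$
\end{lemma}

\begin{proof}
Let $u=U(t)f$. The Mellin transform $\int\lambda^{ik}e^{-it\lambda}f(\lambda)\,d\lambda/\lambda$ diagonalizes $A$. By Plancherel's theorem in $t$, its norm in $L^2_t\mathcal K$ is $O(\|f\|)$ uniformly in $k$. Integrating in $k$, we get $\|(A/R+i)^{-1}u\|_{L^2_tL^2_x}\lesssim R^{1/2}\|f\|$.

Since $\omega_RA-D\cdot x\omega_R$ is uniformly bounded, we have $\|\one_{|D|\le\Lambda}\,\omega_R(A/R+i)\|\lesssim\Lambda$ for $\Lambda\ge1$. Together with \eqref{graph} and \eqref{comm}, this gives
\begin{align*}
\|\omega_Ru\|&\lesssim\Lambda\|(A/R+i)^{-1}u\|+\Lambda^{-1/2}\|\omega_Ru\|_{\HH^\beta},\\
\|\omega_Ru\|_{\HH^\beta}&\lesssim\|\omega_RHu\|+\|\omega_Ru\|.
\end{align*}
Let $B_\tau<\infty$ be the supremum of $\|\omega_RU(t)f\|_{L^2([-\tau,\tau];L^2)}$ over unit vectors $f$ with spectrum in $[1/2,2]$. As $Hf$ also has spectrum in this interval, $B_\tau\lesssim\Lambda R^{1/2}+\Lambda^{-1/2}B_\tau$. Taking $\Lambda$ large gives $B_\tau\lesssim R^{1/2}$, and the second inequality above completes the proof.
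\end{proof}

Let $\FF$ be the space of Schwartz functions $\psi$ with $H_0\psi=|D|\psi$ and with Fourier support in $\{1/8\le|\xi|\le8\}$. The operator
$$T=\tfrac12(x\cdot\hat D+\hat D\cdot x)=|D|^{-1}(A-i/2)$$
preserves $\FF$. Under the flow of $|D|$, the observables $T$ and $|x|^2$ become $T+t$ and $|x|^2+2tT+t^2$. This remains approximately true for $H$.

\begin{lemma}\label{virial}
Let $\chi\in\CC$ be real, $t\in\R$, $W=\chi(H)U(t)$ and $\psi,\phi\in\FF$. Then
\begin{align}
\|AW\psi-HW(T+t)\psi\|&\lesssim\|\psi\|,\label{va}\\
|\<W\psi,T\phi\>-\<W(T+t)\psi,\phi\>|&\lesssim\|\psi\|\|\phi\|,\label{vb}\\
|\<W\psi,|x|^2\phi\>-\<W(|x|^2+2tT+t^2)\psi,\phi\>|&\lesssim\mathcal R,\label{vc}
\end{align}
where $\mathcal R=|t|\|\psi\|\|\phi\|+\|\<x\>\psi\|\|\phi\|+\|\psi\|\|\<x\>\phi\|$. The bound \eqref{vc} holds more generally whenever $\<x\>^2\phi\in L^2$.
\end{lemma}

\begin{proof}
Assume $\|\psi\|=\|\phi\|=1$. We have $(A-i/2)\psi=(H_0+V)T\psi-VT\psi$. Since $T\psi$ is a linear combination of $x\cdot\hat D\psi$ and $|D|^{-1}\psi$, the term $VT\psi$ is $O(1)$ in $\HH^{-1/2}$. By the dual of \eqref{graph}, $\chi(H)$ maps $\HH^{-1/2}$ to $L^2$. Hence
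\begin{equation}\label{AT}
\chi(H)A\psi=\chi(H)HT\psi+O_{L^2}(1).
\end{equation}
Together with \eqref{svn} this proves \eqref{va}. To get \eqref{vb}, replace $\chi(\lambda)$ by $\chi(\lambda)/\lambda$, and apply \eqref{va} to $\psi$ and \eqref{AT} to $\phi$.

For \eqref{vc}, consider vectors $f,g$ of the form $\eta(H)h$ with $\eta\in\CC$ and $\<x\>h\in L^2$. Then $f$ and $x_jf$ belong to $D(H)$, and $\||D|^{-1/2}f\|\lesssim\|H^{-1}f\|_{\HH^{1/2}}\lesssim\|f\|$. Put
$$X(f,g)=\<xf,xg\>,\qquad Y(f,g)=\tfrac12\big(\<\mathsf vf,xg\>+\<xf,\mathsf vg\>\big).$$
We claim that
\begin{equation}\label{YA}
Y(Hf,g)+Y(f,Hg)=2\<Af,g\>+O(\|f\|\|g\|).
\end{equation}
In case (D) this holds because $(\alpha\cdot x)(\alpha\cdot D)+(\alpha\cdot D)(\alpha\cdot x)=2A$ and $|x|V$ is bounded. In case (S) the two terms of $Y(f,g)$ differ by a multiple of $\<|D|^{-1/2}f,|D|^{-1/2}g\>$. Also $xHf=|D|xf+i\hat Df+xVf$. So, modulo $O(\|f\|\|g\|)$,
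$$Y(Hf,g)\equiv\<xHf,\hat Dg\>\equiv\<xf,Dg\>\equiv\<Af,g\>.$$
The same holds for $Y(f,Hg)$, which proves \eqref{YA}.

Take a real $\chi_1\in\CC$ with $\chi_1\chi=\chi$. Put $f_\tau=U(\tau)\chi(H)\psi$ and $g_\tau=U(\tau-t)\chi_1(H)\phi$. We apply \eqref{YA} to $f_\tau$ and $H^{-1}g_\tau$, and then use \eqref{va}:
\begin{align*}
\partial_\tau X(f_\tau,g_\tau)=2Y(f_\tau,g_\tau)
&=2\<Af_\tau,H^{-1}g_\tau\>-i\partial_\tau Y(f_\tau,H^{-1}g_\tau)+O(1)\\
&=2\<W(T+\tau)\psi,\phi\>-i\partial_\tau Y(f_\tau,H^{-1}g_\tau)+O(1).
\end{align*}
Integrate from $0$ to $t$. The boundary values of $Y$ are $O(\mathcal R)$. Commuting $x_j$ with $\chi_1(H)$ and $\chi(H)$ shows that $X(f_t,g_t)=\<W\psi,|x|^2\phi\>+O(\mathcal R)$ and $X(f_0,g_0)=\<W|x|^2\psi,\phi\>+O(\mathcal R)$. This proves \eqref{vc}.
\end{proof}

\section{Decay estimates along light rays}\label{s3}
For $e\in\Sp$ and $\rho\ge1$ we set
$$\varphi(t,x)=|t|-\frac{r+x\cdot e}2,\qquad [h]_\rho=\|h\|+\sup_{t\in\R}\frac{\|(r-|t|)U(t)h\|}{1+\rho/\<t\>}.$$
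Near the light cone, the set $\{|\varphi|\lesssim1\}$ is a beam of width $|t|^{1/2}$ in the direction $e$. The following theorem says that solutions leave this beam.

\begin{theorem}\label{ray}
Let $h$ have spectrum in $[1/2,2]$. Then, uniformly in $e$, $\rho$ and $|t|\ge2\rho$,
$$\|\<\varphi\>^{-1}U(t)h\|\lesssim(\log(|t|/\rho))^{-N}\big([h]_\rho+\|Ah\|\big).$$
\end{theorem}

We first consider data of product form $\eta c=\eta(\lambda)c$ in the representation \eqref{svn}.

\begin{lemma}\label{prod}
Let $c\in\mathcal K$ satisfy $[\eta c]_\rho\le C_\eta$ for all $\eta\in\CC$. Then, for $\eta\in\CC$ and $|t|\ge2\rho$,
$$\|\<\varphi\>^{-1}U(t)\eta c\|\lesssim(\log(|t|/\rho))^{-N},$$
with a constant depending only on $H$, $\eta$, $N$ and finitely many of the $C_{\eta'}$.
\end{lemma}

\begin{proof}
We treat $t>0$. Reversing time only changes the signs of $\alpha$ and $V$ in the differential equations used below. Write $u=u_\eta=U(t)\eta c$, and let a dot denote $\partial_t$. By \eqref{svn}, the family $\{u_\eta\}_{\eta\in\CC}$ is mapped onto itself by $\partial_t$ and into itself by $S=t\partial_t+x\cdot\nabla$. Indeed, these operators replace $\eta$ by $-i\lambda\eta$ and by $-\lambda\eta'-n\eta/2$. Each estimate below is proved for all $\eta$, so it also applies to $\dot u$ and $Su$.

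\smallskip
{\it Step 1: a wave equation}. Let $\Box=\partial_t^2-\Delta$. In case (D), put $v=u$. Then $\nabla v$ is locally square integrable away from $x=0$, and
\begin{equation}\label{boxD}
\Box v=-i(\partial_t-\alpha\cdot\nabla)(Vu).
\end{equation}
In case (S), put $v=2i\partial_t(i\partial_t+|D|)^{-1}u$. This multiplier is homogeneous of degree zero, so it commutes with $\partial_t$ and $S$. We have
\begin{equation}\label{boxS}
\Box v=-2iV\dot u,\qquad v-u=(i\partial_t+|D|)^{-1}Vu.
\end{equation}
We claim that in case (S), for $t\ge\rho$,
\begin{equation}\label{vu}
t\|v-u\|_{\HH^{1/2}}+\|v\|_{\HH^{3/2}}+\|\<r-t\>v\|+\|\<r-t\>\nabla v\|\lesssim1.
\end{equation}
Let $b$ be a cutoff at scale $\<t\>$, equal to $1$ for $r\le\<t\>/4$ and to $0$ for $r\ge\<t\>/2$. By \eqref{graph} and \eqref{comm}, for all $t\in\R$,
\begin{align*}
\|Vu\|_{\HH^{-1/2}}\lesssim\<t\>^{-1}+\|bu\|_{\HH^{1/2}}&\lesssim\<t\>^{-1}+\|bHu\|+\|bu\|\\
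&\lesssim\<t\>^{-1}(1+\rho/\<t\>).
\end{align*}
On time frequencies in $[1/4,4]$, the operator $(i\partial_t+|D|)^{-1}$ is a convolution in $t$ with an operator-valued kernel $k(t)$. Since $[r,|D|]$ is bounded,
$$\|k(t)\|_{\HH^a\to\HH^{a+1}}+\|[r,k(t)]\|_{L^2\to\HH^1}\lesssim\<t\>^{-N}.$$
Such a convolution preserves the bounds $1+\rho/\<t\>$ and $\<t\>^{-1}(1+\rho/\<t\>)$. Hence \eqref{vu} follows from $v=2k*Hu$ and $v-u=k*Vu$.

\smallskip
{\it Step 2: the flux}. Let $w(\tau)=\<\tau\>-\tau$. Then $w>0$, $w'=-w/\<\tau\>$ and $|w''|+|w'''|\lesssim|w'|\le2$. From now on $w$ and $w'$ are evaluated at $\varphi$. Since $\varphi\ge t-r$, we have $w\le2\<r-t\>$, and $w\le1/t$ for $r\le t/2$. Define
$$\EE_\eta(t)=\int w(|\dot v|^2+|\nabla v|^2)\,dx\ \text{ in case (S)},\qquad \EE_\eta(t)=\int w|v|^2dx\ \text{ in case (D)}.$$
Then $\EE_\eta(t)\lesssim1$ for $t\ge\rho$.

Fix $t_1\ge\rho$. We call a quantity {\it controlled} if it is $O(t_1^{-1}+\sum_{\eta'}\EE_{\eta'}(t_1))$, where $\eta'$ ranges over a finite set depending only on $\eta$. For example, $\iint_{t\ge t_1}t^{-2}|v|^2$ is controlled. Put
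$$\Sigma_j=\{t\ge2^jt_1,\ |r-t|\le2^{-j}t\}.$$
Let $0\le\zeta_j\le1$ be supported in $\Sigma_j$ and equal to $1$ on $\Sigma_{j+1}$, with $|\partial^k_{t,x}\zeta_j|\lesssim t^{-k}$. Integrations by parts below are justified by a further cutoff at large $t$, which obeys the same bounds and is then removed by monotone convergence.

Let $\Gamma_e=\nabla+e\partial_t$ and $\Gamma_x=\nabla+\hat x\partial_t$. We claim that
\begin{gather}
\EE_\eta(t')\le\EE_\eta(t)+O(1/t)\quad\text{for }t'\ge t\ge\rho,\label{mono}\\
\iint_{\Sigma_2}|w'|\big(|\Gamma_ev|^2+|\Gamma_xv|^2+|\hat x-e|^2|v|^2\big)\quad\text{is controlled.}\label{flux}
\end{gather}
In case (S), since $\nabla\varphi=-(\hat x+e)/2$ and $V$ is real, \eqref{boxS} gives
$$\dot\EE_\eta=-\frac12\int|w'|\big(|\Gamma_ev|^2+|\Gamma_xv|^2\big)dx-4\Re\int iwV(\dot u-\dot v)\overline{\dot v}\,dx.$$
The last term is $O(t^{-2})$ by \eqref{vu}: use $|V|\lesssim1/t$ where $r\ge t/2$, and use $w\le1/t$ and Hardy's inequality where $r\le t/2$. This proves \eqref{mono} and controls the first two terms of \eqref{flux}. The third term follows, because $\Gamma_x-\Gamma_e=(\hat x-e)\partial_t$ and $v$ is the time derivative of another member of its family.

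In case (D), conservation of the current and $(1-\alpha\cdot e)^2=2(1-\alpha\cdot e)$ give
$$\dot\EE_\eta=-\frac14\int|w'|\big(|(1-\alpha\cdot e)v|^2+|(1-\alpha\cdot\hat x)v|^2\big)dx.$$
This proves \eqref{mono}. It also controls $\iint_{t\ge t_1}|w'||\hat x-e|^2|v|^2$, since $|\hat x-e||v|=|\alpha\cdot(\hat x-e)v|$. The equation reads $\alpha\cdot\Gamma_ev=-(1-\alpha\cdot e)\dot v-iVv$, so $\iint_{\Sigma_1}|w'||\alpha\cdot\Gamma_ev|^2$ is controlled. Put $m=\zeta_1|w'|^{1/2}$. By Plancherel's theorem, $\Gamma_e(mv)$ and $\alpha\cdot\Gamma_e(mv)$ have the same norm in $L^2_{t,x}$. Since $\Gamma_e\varphi=(e-\hat x)/2$, we have $|\Gamma_em|\lesssim|w'|^{1/2}(|\hat x-e|+1/t)$. Hence $\iint m^2|\Gamma_ev|^2$ is controlled. As $\Gamma_xv=\Gamma_ev+(\hat x-e)\dot v$, we obtain \eqref{flux}.

\smallskip
{\it Step 3: the uncertainty principle}. The vector field $\hat x-e$ has divergence $(n-1)/r$ and is orthogonal to $\hat x+e$. Therefore $(\hat x-e)\cdot\nabla\varphi=0$ and $2(\hat x-e)\cdot\nabla=(\hat x-e)\cdot(\Gamma_e+\Gamma_x)$. An integration by parts in $x$ yields
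$$\iint\zeta_2|w'|\frac{|v|^2}r\lesssim\iint_{\Sigma_2}|w'||\hat x-e||v|\Big(|\Gamma_ev|+|\Gamma_xv|+\frac{|v|}t\Big).$$
By \eqref{flux} and $\nabla v=\Gamma_ev-e\dot v$, it follows that
\begin{equation}\label{unc}
\iint_{\Sigma_3}t^{-1}|w'|\big(|v|^2+|\nabla v|^2\big)\quad\text{is controlled.}
\end{equation}

\smallskip
{\it Step 4: scaling}. We now replace $|w'|$ in \eqref{unc} by the larger weight $w$. From $\varphi=t-r+\frac r4|\hat x-e|^2$ and $Sv=(t-r)\dot v+r(\partial_t+\partial_r)v$ we get the pointwise identity
\begin{equation}\label{id}
\varphi|\dot v|^2=\Re(Sv\cdot\overline{\dot v})-\frac r2|\Gamma_xv|^2+\frac r4|\hat x-e|^2|\dot v|^2+\frac r2\big(|\nabla v|^2-|\dot v|^2\big).
\end{equation}
Multiply it by $G/r$, where $G=\zeta_3|w'|\varphi/\<\varphi\>$, and integrate. The first three terms on the right are controlled by \eqref{flux} and \eqref{unc}. For the last one,
$$\iint G\big(|\nabla v|^2-|\dot v|^2\big)=\Re\iint G\,\overline v\cdot\Box v-\frac12\iint|v|^2\,\Box G.$$
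Since $1-|\nabla\varphi|^2=|\hat x-e|^2/4$ and $\Box\varphi=(n-1)/(2r)$, we have
$$|G|+|\partial_{t,x}G|\lesssim|w'|,\qquad|\Box G|\lesssim|w'|\big(|\hat x-e|^2+1/t\big).$$
So the term with $\Box G$ is controlled. For the term with $\Box v$, use \eqref{boxD} and one integration by parts, or \eqref{boxS} and \eqref{vu}. It is bounded by a multiple of
$$t_1^{-1}+\iint_{\Sigma_3}t^{-1}|w'|\big(|v|^2+|\dot v|^2+|\nabla v|^2\big),$$
which is controlled. On the left of \eqref{id} we have $G\varphi\ge\zeta_3(w-|w'|)$. Hence $\iint_{\Sigma_4}t^{-1}w|\dot v|^2$ is controlled. The same then holds with $v$ in place of $\dot v$. It also holds with $\nabla v$, by \eqref{flux} and because $w\lesssim t|w'|$ on $\Sigma_4$. Finally, the region $|r-t|\ge t/16$ contributes $O(1/t)$ to $\EE_\eta(t)$, since $w\lesssim\<r-t\>^2/t$ there. We conclude that $\int_{16t_1}^\infty\EE_\eta(t)\,dt/t$ is controlled.

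\smallskip
{\it Step 5: iteration}. By Step 4 and \eqref{mono}, for $t_2>16t_1$,
$$\log\Big(\frac{t_2}{16t_1}\Big)\EE_\eta(t_2)\lesssim t_1^{-1}+\sum_{\eta'}\EE_{\eta'}(t_1).$$
Let $\ell=\log(t/\rho)$, which we may assume large. Apply this inequality successively to the times $\rho\exp(j\ell/(N+1))$, $1\le j\le N+1$, starting from $\EE_{\eta'}\lesssim1$. We get $\EE_\eta(t)\lesssim\ell^{-N}$ for all $\eta$ and $N$. Since $\<\varphi\>^{-2}\lesssim w$ and $\|u-v\|\lesssim1/t$, the lemma follows.
\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{ray}}]
Assume $[h]_\rho+\|Ah\|=1$. Expand $h(\lambda)$ in a Fourier series on $[0,2\pi]$, with coefficients $c_m\in\mathcal K$. If $\eta_0\in\CC$ equals $1$ on $[1/2,2]$, then
$$h=\sum_{m\in\mathbb Z}U(-m)\eta_0c_m,\qquad\sum_m\<m\>^2\|c_m\|_{\mathcal K}^2\lesssim1.$$
Let $h_\varsigma(\lambda)=h(\varsigma\lambda)$, which is the function $\varsigma^{-n/2}h(x/\varsigma)$. A change of variable in the formula for $c_m$ gives
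$$\eta c_m=\frac1{2\pi}\int_{1/8}^8H\eta(H)U(m\varsigma)h_\varsigma\,d\varsigma,\qquad\eta\in\CC.$$
By scaling, $[h_\varsigma]_\rho\lesssim1$. Directly from the definition, $[U(\tau)g]_\rho\lesssim\<\tau\>[g]_\rho$. Also $H\eta(H)$ is an integral of $U(\tau)$ against a Schwartz function. Therefore $[\eta c_m]_\rho\le C_\eta\<m\>$, and Lemma \ref{prod} applies to $c_m/\<m\>$.

Let $\ell=\log(|t|/\rho)$ and $M=\ell^{2N}$. We may assume $\ell$ so large that $M\le|t|/2$. Since $|\varphi(t,x)-\varphi(t-m,x)|\le|m|$, Lemma \ref{prod} with $7N$ in place of $N$ gives
\[\|\<\varphi\>^{-1}U(t)h\|\lesssim\sum_{|m|\le M}\<m\>^2\ell^{-7N}+M^{-1/2}\lesssim\ell^{-N}.\qedhere\]
\end{proof}

\section{Correlation estimates for wave packets}\label{s4}
Let $y\in\R^n$, $\nu\in\Sp$ and $0<\theta\le1$, and write $d=1+|\hat\xi-\nu|/\theta$. We call $\phi\in\FF$ a {\it packet with parameters} $(y,\nu,\theta)$ if its Fourier transform is $e^{-iy\cdot\xi}a(\xi)$, where
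\begin{equation}\label{packet}
|a|+|\hat\xi\cdot\nabla a|+\theta|\nabla a|+\theta^2|\nabla^2a|\le C_N\theta^{-(n-1)/2}d^{-N}
\end{equation}
for all $N$. The constants $C_N$ will always be independent of the parameters. Replacing $\hat\xi\cdot\nabla$ by $\nu\cdot\nabla$ gives an equivalent condition. We put
$$b=|y\wedge\nu|,\qquad\mu=1+\theta b+\theta^2|y|.$$
Thus $b$ is the impact parameter. The next lemma shows that $\mu$ is the spread of $T$.

\begin{lemma}\label{pk}
A packet $\phi$ satisfies
\begin{gather}
\|(T-y\cdot\hat D)\phi\|\lesssim1,\qquad\|y\cdot(\hat D-\nu)\phi\|\lesssim\mu,\label{p1}\\
\|(x-y)\phi\|\lesssim\theta^{-1},\qquad\|y\cdot(x-y)\phi\|+\|(|x|^2-|y|^2)\phi\|\lesssim\mu\theta^{-2}.\label{p2}
\end{gather}
Moreover, if $\mu\ge2$, $\tau\in\R$ and $0<\varepsilon<1$, there is a packet $\psi$ with the same parameters, and with constants independent of $\tau$ and $\varepsilon$, such that
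\begin{equation}\label{split}
\phi=\varepsilon^{-3}\mu^{-1}(y\cdot\hat D-\tau)\psi+O_{L^2}(\varepsilon^{1/6}).
\end{equation}
\end{lemma}

\begin{proof}
On the amplitude $a$, the operator $x-y$ acts as $i\nabla$, and $T-y\cdot\hat D$ acts as $i\hat\xi\cdot\nabla+i(n-1)/(2|\xi|)$. We also have
$$|y|\le\mu\theta^{-2},\qquad|y\wedge\hat\xi|\le\mu\theta^{-1}d,\qquad|y\cdot(\hat\xi-\nu)|\le\mu d^2.$$
These facts give \eqref{p1} and \eqref{p2}.

Let $g(\xi)=y\cdot\hat\xi-\tau$. Then $\hat\xi\cdot\nabla g=0$, $|\nabla g|\lesssim\mu\theta^{-1}d$ and $|\nabla^2g|\lesssim\mu\theta^{-2}$ on the support of $a$. Take $\eta\in C_0^\infty((-1,1))$ equal to $1$ near $0$. Then $\varepsilon^3\mu g^{-1}(1-\eta(g/(\varepsilon\mu)))a$ satisfies \eqref{packet}, and we let $\psi$ be the corresponding packet. It remains to show that $\int_{|g|\le\varepsilon\mu}|a|^2d\xi\lesssim\varepsilon^{1/3}$.

Let $\vartheta$ and $\vartheta_0$ be the angles that $\hat\xi$ and $\nu$ make with $y$. By symmetry we may assume $\vartheta_0\le\pi/2$. As $\mu\ge2$, we have $\mu\lesssim|y|\theta(\vartheta_0+\theta)$. So $|g|\le\varepsilon\mu$ confines $\cos\vartheta$ to an interval of length $O(\varepsilon\theta(\vartheta_0+\theta))$. Under $|a|^2d\xi$, the variable $\vartheta$ has density $O(\theta^{-1}\<(\vartheta-\vartheta_0)/\theta\>^{-2})$. Put $L=\varepsilon^{-1/3}$. The set $|\vartheta-\vartheta_0|>L\theta$ has mass $O(1/L)$. The remaining allowed values of $\vartheta$ have measure $O(\varepsilon\theta)$ if $\vartheta_0\ge2L\theta$, and $O((\varepsilon L)^{1/2}\theta)$ otherwise. This proves the bound.
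\end{proof}

\begin{theorem}\label{corr}
Let $\chi\in C_0^\infty((1/2,2))$ be real, $R'\ge1$ and $R\ge2R'$. Let $\phi$ and $\phi'$ be packets whose parameters satisfy
$$R/8\le|y|\le8R,\quad\theta\ge R^{-1/2},\qquad|y'|\le8R',\quad\theta'\ge R'^{-1/2}.$$
Then $|\<\chi(H)U(t)\phi',\phi\>|\lesssim(\log(R/R'))^{-N}$, uniformly in $t\in\R$.
\end{theorem}

\begin{proof}
Put $W=\chi(H)U(t)$ and $c=\<W\phi',\phi\>$. Assume $c\ne0$ and let $K=2+1/|c|$. We write $X\lessapprox Y$ if $X\lesssim K^CY$ with an absolute exponent $C$. We may assume $K^{C_0}\le R/R'$ for a large constant $C_0$, since otherwise $|c|\lesssim(R'/R)^{1/C_0}$. Thus a term $\lessapprox(R'/R)^{1/2}X$ can always be absorbed into $X$.

Let $\psi,\psi'$ be any packets with the parameters of $\phi,\phi'$. Lemmas \ref{virial} and \ref{pk} give
\begin{align}
|\<W(y'\cdot\hat D+t)\psi',\psi\>-\<W\psi',y\cdot\hat D\psi\>|&\lesssim1,\label{I}\\
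|\<W(|y'+t\hat D|^2-|y|^2)\psi',\psi\>|&\lesssim|t|+\mu'R'+\mu\theta^{-2}.\label{II}
\end{align}
From \eqref{I} we get $|t||c|\lesssim R$. On the other hand,
$$|y||c|\lesssim\|(x-y)\phi\|+\|xW\phi'\|\lesssim R^{1/2}+R'+|t|.$$
Hence $|t|\lessapprox R\lessapprox|t|$.

\smallskip
{\it Step 1}. We show that
\begin{equation}\label{mus}
\mu+\mu'\lessapprox1.
\end{equation}
Choose $\varepsilon$ in \eqref{split} so that $\varepsilon^{1/6}$ is a small multiple of $1/K$. If $\mu\ge2$, apply \eqref{split} to $\phi$ with $\tau=y'\cdot\nu'+t$, and use \eqref{I} and \eqref{p1}. This gives $1\lessapprox\mu'/\mu$. So in all cases
\begin{equation}\label{mm}
\mu\lessapprox\mu',
\end{equation}
and we may assume $\mu'\ge2$. We have $|y'+t\hat D|^2-|y|^2=2t(y'\cdot\hat D-\tau')$ for some real $\tau'$. Apply \eqref{split} to $\phi'$ with this $\tau'$, and use \eqref{II}. We get $\mu'|t|\lessapprox|t|+\mu'R'+\mu\theta^{-2}$, hence
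$$\mu'R\lessapprox R+\mu\theta^{-2}.$$
If $\mu\theta^{-2}\le R$, this and \eqref{mm} prove \eqref{mus}. Otherwise $\mu'R\lessapprox\mu\theta^{-2}$. By $\theta^{-2}\le R$ and \eqref{mm}, this forces $\mu'\lessapprox\mu$ and $\theta\lessapprox R^{-1/2}$.

In this remaining case, use \eqref{I} and \eqref{II} with $\psi=\phi$ and $\psi'=\phi'$, and replace $\hat D$ by $\nu$ or $\nu'$ using \eqref{p1}. We obtain
$$|y'\cdot\nu'+t-y\cdot\nu|\lessapprox\mu,\qquad\big||y'+t\nu'|^2-|y|^2\big|\lessapprox\mu R.$$
Now $|y'+t\nu'|^2=(y'\cdot\nu'+t)^2+b'^2$ and $|y|^2=(y\cdot\nu)^2+b^2$, while $b'^2\le\mu'^2R'$. So $b^2\lessapprox\mu^2R'+\mu R$, and
$$\mu^2\lessapprox1+b^2/R\lessapprox\mu^2R'/R+\mu.$$
This proves \eqref{mus}.

\smallskip
{\it Step 2}. Put $t_0=y'\cdot\nu'$ and $h=\chi(H)U(-t_0)\phi'$. By \eqref{va}, \eqref{p1} and \eqref{mus}, $\|Ah\|\lessapprox1$. Let $\tau\in\R$ and $t'=\tau-t_0$. Since $|y'+t'\nu'|^2=\tau^2+b'^2$, Lemma \ref{pk} gives
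$$\|(|x|^2+2t'T+t'^2-\tau^2)\phi'\|\lessapprox R'+|\tau|.$$
By \eqref{vc}, for all compactly supported $g\in L^2$,
$$|\<U(\tau)h,(r^2-\tau^2)g\>|\lessapprox(R'+|\tau|)\|g\|+\|\<x\>g\|.$$
Replacing $g$ by $g/(1+r+|\tau|)$, we conclude that $[h]_{R'}\lessapprox1$.

We have $c=\<U(t_*)h,\phi\>$ with $t_*=t+t_0$. Let $e=y/|y|$. By \eqref{p2} and \eqref{mus},
$$\|(r-|y|)\phi\|+\|(x\cdot e-|y|)\phi\|\lessapprox1.$$
Writing $|t_*|-|y|=(|t_*|-r)+(r-|y|)$ in the pairing, we find $\big||t_*|-|y|\big|\lessapprox1+R'/\<t_*\>$. This gives first $|t_*|\ge R/16$, and then $\big||t_*|-|y|\big|\lessapprox1$. Consequently $\|\<\varphi(t_*,\cdot)\>\phi\|\lessapprox1$. Theorem \ref{ray} with $\rho=R'$ now yields $|c|\le C_NK^C(\log(R/R'))^{-N}$, where $C$ does not depend on $N$. Since $K\sim1/|c|$, the theorem follows.
\end{proof}

\section{Strichartz estimates}\label{s5}
For $0<\theta\le1$ fix a maximal $\theta$-separated set $\Theta_\theta\subset\Sp$. Take a smooth partition of unity $\{m_{\theta,\nu}\}_{\nu\in\Theta_\theta}$ on $\Sp$ adapted to the caps $|\omega-\nu|\le2\theta$, and put $P_{\theta,\nu}=m_{\theta,\nu}(\hat D)$. The following refined Strichartz inequality is proved in Appendix \ref{app}.

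\begin{lemma}\label{ref}
Let $(p,q)$ be sharp wave admissible. There is $0<\kappa<1-2/p$ with the following property. Let $I$ be an interval of length $R\ge1$, and let $z(t)$ have Fourier support in $\{1/8\le|\xi|\le8\}$. Put
\begin{align*}
a_I&=\|z\|_{L^\infty(I;L^2)}+\|(i\partial_t-|D|)z\|_{L^1(I;L^2)},\\
M_I&=\sup_{R^{-1/2}\le\theta\le1}\ \sup_{\nu\in\Theta_\theta}\theta^{-(n-1)/2}\|P_{\theta,\nu}z\|_{L^\infty(I\times\R^n)}.
\end{align*}
Then $\|z\|_{L^p(I;L^q)}\lesssim M_I^\kappa a_I^{1-\kappa}\lesssim a_I$, uniformly in $R$.
\end{lemma}

Let $\pi_0\in C_0^\infty((1/8,8))$ be real and equal to $1$ on $[1/4,4]$, and put
$$\Pi=\pi_0(|D|)\one_{(0,\infty)}(H_0).$$
This is a convolution with a Schwartz function. Fix a real $\chi\in C_0^\infty((1/2,2))$ equal to $1$ on $[2/3,4/3]$.

\begin{lemma}\label{unit}
For wave admissible $(p,q)$ we have $\|\Pi^2U(t)\chi(H)f\|_{L^p_tL^q_x}\lesssim\|f\|$.
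\end{lemma}

\begin{proof}
By Bernstein's inequality we may assume that $(p,q)$ is sharp. Let $\{\zeta_R\}$, $R=1,2,4,\dots$, be a smooth dyadic partition of unity in $x$, with $\zeta_1$ supported in $\{r\le2\}$ and $\zeta_R$ in $\{R/2\le r\le2R\}$ for $R\ge2$. Put $u=U(t)\chi(H)f$ and
$$T_Rf=\Pi\zeta_R\Pi u,\qquad\text{so that}\quad\Pi^2u=\sum_RT_Rf.$$

{\it Step 1}. The function $z=T_Rf$ satisfies $\|z\|\lesssim\|\omega_Ru\|$ and
$$(i\partial_t-|D|)z=\Pi\zeta_R\Pi Vu+\Pi[\zeta_R,H_0]\Pi u.$$
The right side has $L^2$ norm $O(R^{-1}\|\omega_Ru\|_{\HH^{1/2}})$. For the commutator this follows from \eqref{comm}, and for $\one_{r\ge R/4}Vu$ it is clear. For the remaining part, $\zeta_R\Pi\one_{r<R/4}:L^1\to L^2$ has norm $O(R^{-N})$, while $\|\one_{r<R/4}Vu\|_{L^1}\lesssim R^n\|\omega_Ru\|_{\HH^{1/2}}$ by Hardy's inequality. Divide $\R$ into intervals $I$ of length $R$. The energy inequality and Lemma \ref{led} give
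$$\sum_Ia_I^2\lesssim R^{-1}\|z\|_{L^2_tL^2_x}^2+R\|(i\partial_t-|D|)z\|_{L^2_tL^2_x}^2\lesssim\|f\|^2.$$

Up to a constant, a component of $\theta^{-(n-1)/2}P_{\theta,\nu}z(t,y)$ equals $\<u(t),\Pi\zeta_R\phi_0\>$. Here $\phi_0$ has Fourier transform
$$\theta^{-(n-1)/2}e^{-iy\cdot\xi}m_{\theta,\nu}(\hat\xi)\Pi(\xi)\mathbf e,$$
and $\mathbf e$ is a basis vector ($\mathbf e=1$ in case (S)). Let $\mathcal P_R$ be the set of all such $\Pi\zeta_R\phi_0$ with $R^{-1/2}\le\theta\le1$. Since $(1-\kappa)p\ge2$, summing Lemma \ref{ref} over $I$ gives
\begin{equation}\label{inv}
\|T_Rf\|_{L^p_tL^q_x}\lesssim\|f\|^{1-\kappa}\sup_{t\in\R,\ \phi\in\mathcal P_R}|\<U(t)\chi(H)f,\phi\>|^\kappa\lesssim\|f\|.
\end{equation}

{\it Step 2}. Multiplication by $\zeta_R$ convolves the amplitude of $\phi_0$ with a function of size $O(R^n\<R\xi\>^{-N})$. As $1/R\le\theta$, every $\phi\in\mathcal P_R$ is a packet with parameters $(y,\nu,\theta)$. Suppose that $|y|\notin[R/8,8R]$. Since $\phi_0$ decays rapidly at the scale $\theta^{-1}\le R^{1/2}$ away from $y$, all Schwartz seminorms of $\phi$ are then $O(R^{-N})$. In that case $\phi$ is also a packet with parameters $(0,\nu,1)$.

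Let $R\ge2R'$, $\phi\in\mathcal P_R$ and $\phi'\in\mathcal P_{R'}$. By the above, either $\|\phi\|\lesssim1/R$ or Theorem \ref{corr} applies. Hence
$$\sup_t|\<U(t)\chi(H)^2\phi',\phi\>|\lesssim(\log(R/R'))^{-N}.$$
Let $\|F\|_{L^{p'}_tL^{q'}_x}=1$, and apply \eqref{inv} to $f=T_{R'}^*F$. The pairings that occur are $\<F,T_{R'}\chi(H)U(-t)\phi\>$, and we estimate them by \eqref{inv} for $T_{R'}$. The result is
$$\|T_RT_{R'}^*F\|_{L^p_tL^q_x}\lesssim(\log(R/R'))^{-N\kappa^2},$$
which proves \eqref{ao}. By Schur's test, $\|\sum_RT_R^*F_R\|^2\lesssim\sum_R\|F_R\|_{L^{p'}_tL^{q'}_x}^2$. By duality,
\begin{equation}\label{l2}
\sum_R\|T_Rf\|_{L^p_tL^q_x}^2\lesssim\|f\|^2.
\end{equation}

{\it Step 3}. Let $\Omega_R$ be the $R/4$-neighborhood of the support of $\zeta_R$. These sets have bounded overlap and $p,q\ge2$, so \eqref{l2} bounds $\sum_R\one_{\Omega_R}T_Rf$ in $L^p_tL^q_x$. Outside $\Omega_R$, the $L^q$ norm of $T_Rf(t)$ is $O(R^{-N}\|\omega_Ru(t)\|)$. By Lemma \ref{led} and unitarity, $\|\omega_Ru\|_{L^p_tL^2_x}\lesssim R^{1/p}\|f\|$. So these tails are summable.
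\end{proof}

\begin{proof}[\underline{Proof of Theorem \ref{main}}]
Write $s=s(p,q)$. Decreasing $\beta$ slightly if necessary, we assume $\beta<1$. Let $\Delta_k$ be the Littlewood--Paley projection to $|\xi|\sim2^k$.

Let $f$ have spectrum in $[2/3,4/3]$, and put $u=U(t)f$. As in \cite{CDXZ}, the part of $u$ away from the characteristic set is handled by ellipticity. The multiplier $\chi(\lambda)(\lambda-H_0(\xi))^{-1}(1-\Pi(\xi)^2)$ is $O(\<\xi\>^{-1})$. With $\lambda=i\partial_t$, it maps $Vu$ to $(1-\Pi^2)u$. Hardy's inequality of orders $\beta$ and $1-\beta$ and Lemma \ref{led} then give
$$\|(1-\Pi^2)u\|_{L^2_t\HH^\beta}\lesssim\|Vu\|_{L^2_t\HH^{\beta-1}}\lesssim\|\omega_1u\|_{L^2_t\HH^\beta}\lesssim\|f\|.$$
We apply Bernstein's inequality in $t$ and $x$ to this part, and Lemma \ref{unit} to $\Pi^2u$. This yields $\|\Delta_ku\|_{L^p_tL^q_x}\lesssim2^{k(s+1/p)}\<2^k\>^{-\beta}\|f\|$.

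By scaling, if $f_j$ has spectrum in $2^j[2/3,4/3]$, then
$$2^{k(\gamma-s)}\|\Delta_kU(t)f_j\|_{L^p_tL^q_x}\lesssim2^{(k-j)(\gamma+1/p)}\<2^{k-j}\>^{-\beta}\,2^{j\gamma}\|f_j\|.$$
Negative spectrum occurs only in case (D), where $-H$ satisfies the same assumption. Recall that $\ker H=\{0\}$. Since $0<\gamma+1/p<\beta$, the Littlewood--Paley inequality and Young's inequality on $\ell^2$ prove \eqref{main2}.

The choice $\beta=1/2$, $\gamma=0$ gives \eqref{main1} for $F=0$. The general case follows by duality and the Christ--Kiselev lemma \cite{CK}, because $\tilde p'<2<p$.
\end{proof}

\section{The case of order less than one}\label{s6}
We use quasimodes, in the spirit of \cite{GVV}. They travel with nonzero speed along the ray on which the potential vanishes.

\begin{proof}[\underline{Proof of Theorem \ref{fail}}]
Let $H=H_{\Phi,\sigma}$ and $V=\Phi(\hat x)|x|^{-2\sigma}$. Write $z=(z_1,z')\in\R\times\R^{n-1}$. The confining operator $\sigma|D'|^2+\varepsilon|z'|^\delta$ has a rapidly decreasing ground state $g\in\HH^2(\R^{n-1})$, with some eigenvalue $E$. Let $k\ne0$ solve $i\partial_\tau k=\sigma(2\sigma-1)D_1^2k$ with Schwartz data. For $\Lambda\ge1$, the function
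$$\psi(\tau,z)=e^{-iE\tau}g(z')\Lambda^{-1/2}k(\tau/\Lambda^2,z_1/\Lambda)$$
solves
\begin{equation}\label{lim}
i\partial_\tau\psi=\big(\sigma(2\sigma-1)D_1^2+\sigma|D'|^2+\varepsilon|z'|^\delta\big)\psi.
\end{equation}

For large $R$ define $L$ by $L^{2+\delta}=R^{\delta+2\sigma}$. The condition $\delta<2-4\sigma$ means exactly that $L^2/R\to0$ as $R\to\infty$. The substitution
$$u(t,x)=L^{-n/2}e^{i(x_1-t)}\psi_R(\tau,z),\qquad t=L^2\tau,\quad x=(R+2\sigma t)e_1+Lz,$$
preserves the norms of $L^2_x$ and $L^p_tL^q_x$. It transforms $i\partial_tu=Hu$ into
\begin{equation}\label{resc}
i\partial_\tau\psi_R=L^2\big(|e_1+D/L|^{2\sigma}-1-2\sigma D_1/L\big)\psi_R+L^2V(x)\psi_R.
\end{equation}
The symbol in \eqref{resc} is $O(|\xi|^2)$ uniformly in $R$, and converges pointwise to the kinetic symbol in \eqref{lim}. For bounded $\tau$, $L^2V(x)$ converges to $\varepsilon|z'|^\delta$, and it is $O(|z'|^\delta)$ where $|z|\le R/(4L)$. The complementary region is negligible, because $\psi$ decreases rapidly, $R/L\ge R^{1/2}$ and $V\in L^2+L^\infty$. Hence $\psi$ solves \eqref{resc} with an error tending to zero in $L^1_{\mathrm{loc}}(\R;L^2)$. By Duhamel's formula, the solution $\psi_R$ of \eqref{resc} with $\psi_R(0)=\psi(0)$ converges to $\psi$ in $L^\infty_{\mathrm{loc}}(\R;L^2)$.

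If \eqref{MYest} held with a constant $C$, then
$$\big\||e_1+D/L|^{2(\sigma-1)/p}\psi_R\big\|_{L^p_\tau L^q_z}\le C\|\psi(0)\|.$$
Pair with test functions having compact support in $\tau$ and compact Fourier support in $z$, and let $R\to\infty$. This gives $\|\psi\|_{L^p_\tau L^q_z}\le C\|\psi(0)\|$. The right side does not depend on $\Lambda$, while the left side is a positive multiple of $\Lambda^{(n-1)(1/2-1/q)}$. This is impossible for large $\Lambda$.
\end{proof}

\appendix
\section{A refined Strichartz estimate for the free evolution}\label{app}
Lemma \ref{ref} is a time-localized variant of known refinements; see \cite{Ram} for the wave equation. The Whitney decomposition below comes from \cite{TVV}, and a similar selection of a time interval appears in \cite{JKV}. We use two facts about functions with Fourier support in $\{1/8\le|\xi|\le8\}$.

(i) \underline{\it The dispersive estimate}. If $(p,q)$ is sharp wave admissible, then $\|e^{-it|D|}g\|_{L^q}\lesssim|t|^{-2/p}\|g\|_{L^{q'}}$. The $TT^*$ argument and O'Neil's convolution inequality in Lorentz spaces give, for measurable $E\subset\R$,
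\begin{gather}
\int_E\|e^{-it|D|}g\|_{L^q}dt\lesssim\Big(\iint_{E\times E}|t-t'|^{-2/p}dt\,dt'\Big)^{1/2}\|g\|,\label{A1}\\
\|e^{-it|D|}g\|_{L^{p,2}_tL^q_x}\lesssim\|g\|.\label{A2}
\end{gather}

(ii) \underline{\it Wolff's bilinear estimate} \cite{Wol}, after a Lorentz transformation. Suppose that the Fourier supports of $g_1,g_2$ lie in sectors of aperture $O(\theta)$ at angular distance $\sim\theta$. Then, for $m>(n+3)/(n+1)$,
\begin{equation}\label{A3}
\|e^{-it|D|}g_1\,e^{-it|D|}g_2\|_{L^m(\R^{1+n})}\lesssim\theta^{n-1-(n+1)/m}\|g_1\|\|g_2\|.
\end{equation}

\begin{proof}[\underline{Proof of Lemma \ref{ref}}]
We may assume that $z$ is scalar and $a_I=1$. By Bernstein's inequality, $M:=M_I\lesssim1$, so any $\kappa>0$ that works may be decreased. Duhamel's formula writes $z$ as a superposition of truncated free waves $\one_{t\ge t'}e^{-it|D|}g_{t'}$, with total $L^2$ norm at most $1$. By Minkowski's inequality, \eqref{A1}--\eqref{A3} transfer to $z$. In particular we may assume $M\le1$. The sharp admissible pairs form an open segment. By H\"older's inequality and \eqref{A2}, it is therefore enough to treat
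$$q=\frac{2(n+2)}n,\qquad p=\frac{2(n+2)}{n-1}.$$

{\it Step 1}. We show that there is $\kappa_1>0$ such that, for every interval $J\subset I$,
\begin{equation}\label{A4}
\|z\|_{L^q(J\times\R^n)}^q\lesssim M^{\kappa_1}|J|^{1/n}.
\end{equation}
Let $K\ge1$ and $\theta_0=K|J|^{-1/2}\ge R^{-1/2}$. If $\theta_0\gtrsim1$, the left side is $O(|J|M^{q-2})=O(K^2M^{4/n}|J|^{1/n})$. Otherwise put $z_\nu=P_{\theta_0,\nu}z$ and expand $z^2=\sum z_\nu z_{\nu'}$.

The products with $|\nu-\nu'|\lesssim\theta_0$ have Fourier supports in boundedly overlapping sectors. Interpolating between $L^1$ and $L^2$, we see that their sum $Z$ satisfies
$$\|Z\|_{L^{q/2}(J\times\R^n)}^{q/2}\lesssim\sum_\nu\|z_\nu\|_{L^q(J\times\R^n)}^q\lesssim|J|\big(M\theta_0^{(n-1)/2}\big)^{q-2}\le K^2M^{4/n}|J|^{1/n}.$$
Group the other pairs $(\nu,\nu')$ by a Whitney decomposition of $\Sp\times\Sp$ off the diagonal. At each dyadic scale $\theta\gtrsim\theta_0$, use \eqref{A3} with $m=q/2$ and the Cauchy--Schwarz inequality in the caps. This gives a contribution $O(\theta^{-2/(n+2)})$ in $L^{q/2}$. The sum over $\theta$, raised to the power $q/2$, is $O(\theta_0^{-2/n})=O(K^{-2/n}|J|^{1/n})$. Taking $K=M^{-1/n}$ proves \eqref{A4}.

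{\it Step 2}. Let $E=\{t\in I:\|z(t)\|_{L^q}>h\}$ have positive measure, and put $\varsigma=h|E|^{1/p}$. By \eqref{A2}, $\varsigma\lesssim1$. Let $K\ge1$. Since $1-q/p=1/n$, \eqref{A4} shows that
$$|E\cap J|\le\varepsilon|E|\quad\text{whenever }|J|\le2K|E|,\qquad\varepsilon=CKM^{\kappa_1}\varsigma^{-q}.$$
Split the double integral in \eqref{A1} at $|t-t'|=K|E|$. This gives
$$\varsigma^2\lesssim\varepsilon^{1-2/p}+K^{-2/p}.$$
Choose $K$ to be a large multiple of $\varsigma^{-p}$. Then $\varsigma\lesssim M^{\kappa_2}$ for some $\kappa_2>0$. Thus $\|z\|_{L^{p,\infty}(I;L^q)}\lesssim M^{\kappa_2}$, and interpolation with the $L^{p,2}$ bound \eqref{A2} completes the proof.
\end{proof}

\end{document}
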